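# The sample complexity of entropy estimation at every order, accuracy and confidence

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how many samples are needed to estimate the Rényi entropy of a distribution on $k$ symbols, jointly in $k$, the order $\alpha\in(0,\infty]$, the accuracy $\varepsilon$ and the failure probability $\delta$. The formula is explicit, and it is tight up to universal constant factors in the sample size and the accuracy. For Shannon entropy it gives
$$\Theta\left(\frac{k}{\varepsilon\log\big(e+k/\log(1/\delta)\big)}+\frac{\log^2k\,\log(1/\delta)}{\varepsilon^2}\right).$$
This settles the dependence on $\delta$ and shows that the well-known $\log k$ saving erodes at high confidence.

## 1. Introduction

For a distribution $p$ on $k\ge2$ symbols, let $H_\alpha(p)=(1-\alpha)^{-1}\log\sum_ip_i^\alpha$. Its limits $H_1$ and $H_\infty$ are Shannon entropy and min-entropy. Let $S=S_\alpha(k,\varepsilon,\delta)$ be the least number of i.i.d. samples from which some estimator, for every $p$, approximates $H_\alpha(p)$ within $\varepsilon$ with probability at least $1-\delta$. Put
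$$u=\log(1/\delta),\qquad K=k^{|1-1/\alpha|}.$$

The study of $S$ goes back to Valiant and Valiant [VV] for Shannon entropy, and to Acharya, Orlitsky, Suresh and Tyagi [AOST] for other orders. Adibi and Krysta [AK1] treated growing integer orders and min-entropy at fixed accuracy. They asked for the joint dependence on $k,\alpha,\varepsilon,\delta$. The best results so far each cover part of this question.

| Setting | Best previous result |
|---|---|
| $\alpha=1$, constant $\delta$ | $\Theta\big(\frac{k}{\varepsilon\log k}+\frac{\log^2k}{\varepsilon^2}\big)$, Jiao–Venkat–Han–Weissman [JVHW] and Wu–Yang [WY] |
| $\alpha=1$, general $\delta$ | $\Omega\big(\frac{k}{\varepsilon\log k}+\frac{u\log^2k}{\varepsilon^2}\big)$ and $O_b\big(\frac{k}{\varepsilon\log k}+(u/\varepsilon^2)^{1+b}\big)$ for fixed $b>0$, Hao–Orlitsky [HO] |
| Fixed noninteger $\alpha$, constant $\delta$ | $\Theta_\alpha\big(\frac{k^{\max(1,1/\alpha)}}{\varepsilon^{1/\alpha}\log k}+\frac K{\varepsilon^2}\big)$, Wang [W1] |
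| Integer $\alpha\ge2$ | $\Theta\big(K(u+\min(\alpha\varepsilon,\log k))/\varepsilon^2\big)$, Skórski [Sk]; see also [AK1, W2] for $\alpha=\infty$ |
| All $\alpha>1$, fixed $\varepsilon$, constant $\delta$ | Matching bounds with $\varepsilon$-dependent constants, given by the root of a scalar inequality, Adibi–Krysta [AK2] |

### The result

Define
$$\ell=\min\Big\{\log k,\ 1+\frac1{|\alpha-1|}\Big\},\qquad L=\log\Big(e+\frac ku\Big),$$
$$V(\varepsilon)=\frac{K\ell^2u}{\varepsilon^{\max(2,1/\alpha)}}+\frac{K\min(\alpha\varepsilon,\log k)}{\varepsilon^2}.$$
Let $\eta$ be the distance from $\alpha$ to the nearest integer. For noninteger $\alpha\ge3/2$, put
$$t=\frac{\varepsilon(\alpha-1)}{\eta},\qquad\gamma=\min\{\alpha,\ \log(e+1/t)\}.$$
Finally, define
$$B(\varepsilon)=\begin{cases}\dfrac{k^{\max(1,1/\alpha)}}{\varepsilon^{1/\alpha}L},&0<\alpha<3/2,\\[3mm]\dfrac kL\cdot\dfrac{\gamma^4}{\alpha^2}\cdot t^{-1/\alpha}e^{-t},&\alpha\ge3/2\text{ noninteger},\\[3mm]0,&\alpha\in\{2,3,\dots,\infty\},\end{cases}$$
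and let $R=V+B$.

**Theorem 1.** There are universal constants $C,\varepsilon_0>0$ such that, for all $k\ge2$, $\alpha\in(0,\infty]$, $\varepsilon\in(0,\varepsilon_0]$ and $\delta\in(0,1/3]$,
$$C^{-1}R(C\varepsilon)\ \le\ S_\alpha(k,\varepsilon,\delta)\ \le\ C\,R(\varepsilon/C).$$

Here are three new consequences.

1. **Shannon entropy.** For all $k$, $\varepsilon$ and $\delta$ as above,
$$S_1\asymp\frac{k}{\varepsilon\log(e+k/u)}+\frac{u\log^2k}{\varepsilon^2}.$$
Neither bound in [HO] is tight. At constant $\varepsilon$ and $u=k/\log^3k$, they give $k/\log k$ and $k^{1+b-o(1)}$, while the answer is $k/\log\log k$.

2. **Fixed noninteger orders at every confidence.** For $\alpha>1$,
$$S_\alpha\asymp_\alpha\frac{k}{\varepsilon^{1/\alpha}\log k}+\frac{Ku}{\varepsilon^2},$$
because $V$ dominates when $u\ge k^{1/\alpha}$. For $\alpha<1$,
$$S_\alpha\asymp_\alpha\frac{(k/\varepsilon)^{1/\alpha}}{\log(e+k/u)}+\frac{Ku}{\varepsilon^{\max(2,1/\alpha)}}.$$

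3. **A regime that is invisible when $\alpha$ or $\varepsilon$ is fixed.** For half-integers $\alpha\ge3/2$, with $e^{-\alpha}\le\alpha\varepsilon\le1/2$ and $\delta=1/3$,
$$S_\alpha\asymp\frac{k\log^4(1/(\alpha\varepsilon))}{\alpha^2\log k}+\frac K{\varepsilon^2}.$$

**The rescaling of $\varepsilon$.** Theorem 1 gives $S\asymp R(\varepsilon)$ except in two limits: $\alpha\to0$, and noninteger $\alpha$ with $t\to\infty$. There a constant-factor change in accuracy can change $S$ by an unbounded factor. For large $t$ we determine the factor $e^{-\Theta(t)}$ but not the constant in its exponent. In that limit, for fixed $\varepsilon$ and $\delta$, the result of [AK2] is finer than ours.

### Methods and credit

We work in the framework of polynomial approximation and moment matching from [JVHW, WY]. Three tools make the bounds uniform.

- Lemma 2 turns a polynomial with nonnegative roots into an estimator with an exact bias formula. It corrects the Gamma-ratio statistic of Grassberger [G], also used in [AK2], and needs no pilot sample.
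- Lemma 3 proves concentration of that statistic by the size-bias iteration of Arratia and Baxendale [AB]. Skórski [Sk] proved an integer-order counterpart by a different method.
- Lemma 6 builds moment-matching priors as multiplicative convolutions of elementary blocks.

Two-factor approximants and priors, and subtraction of the known linear term, also appear in [AK2]. We use the plateau construction of [Sk] and padded priors as in [WY, W1].

## 2. Conventions

Constants in $O(\cdot)$ and $\lesssim$ are universal, and $\varepsilon$ is below a small universal constant. "W.h.p." means with probability at least $1-\delta/20$. Note that $u>1$ and that $R$ is nonincreasing in $\varepsilon$.

**Medians.** The median of $r$ independent estimates fails with probability at most $(4\delta(1-\delta))^{r/2}\le\delta^{cr}$. So multiplying $u$ by $r\ge1$ multiplies $S$ by $O(r)$. In lower bounds we may therefore assume $\delta\le1/25$.

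For $\alpha<3/2$, $V$ is comparable to its first term, which is linear in $u$ and dominates $B$ once $u\ge k$. In the upper bound for these orders we may therefore assume $u\le k$.

**Order one.** As $\alpha\to1$ with the other parameters fixed, $H_\alpha\to H_1$ uniformly in $p$, and $R$ is continuous. Since our constants are universal, it suffices to treat $\alpha\ne1$.

**Poisson sampling.** For the upper bounds we take $n=C_0R(\varepsilon)$, with $C_0$ a large constant, and observe independent counts $N_i\sim\mathrm{Poi}(\lambda_i)$, where $\lambda_i=np_i$. Since $R\gtrsim u$, w.h.p. $\sum N_i\le2n$. It therefore suffices to reach error $O(\varepsilon)$ in this model.

**Bernstein's inequality.** W.h.p., a sum of independent terms deviates from its mean by $O(\sqrt{uv}+ub)$ in each of these cases:

- the terms are bounded by $b$ and have total variance $v$;
- the terms are $d_iN_i$, with $v=\sum\lambda_id_i^2$ and $b=\max|d_i|$;
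- there are $k$ terms, each subexponential with scale $b$, and $v=kb^2$.

**Polynomials.** The Laguerre polynomial $\mathcal L_D$ has $D$ positive roots and satisfies $|\mathcal L_D(x)|\le e^{x/2}$ for $x\ge0$. With $T_j$ the Chebyshev polynomial,
$$\mathcal L_D(-y)=\sum_{r=0}^D\binom Dr\frac{y^r}{r!},\qquad T_j(1+2x)=\sum_{r=0}^j\frac j{j+r}\binom{j+r}{2r}(4x)^r.\tag{1}$$

## 3. Two lemmas on Poisson counts

Let $j=\lceil\alpha\rceil$, $\beta=j-\alpha$ and $\omega=\sin(\pi\beta)/\pi\le\eta$. For integers $x\ge0$, define
$$h(x)=\frac{x!}{\Gamma(x+1-\alpha)},\qquad g(x)=h(x)\mathbf 1\{x\ge j\}.$$
Let $N\sim\mathrm{Poi}(\lambda)$. For integer $\alpha$, $\mathbb Eg(N)=\lambda^\alpha$. Otherwise, the series and the Stieltjes integral for the incomplete Gamma function [DLMF, 8.7.1 and 8.6.4] give
$$\mathbb Eg(N)=\lambda^\alpha\Big(1-\frac{\Gamma(\beta,\lambda)}{\Gamma(\beta)}\Big)=\lambda^\alpha-\omega\lambda^je^{-\lambda}\int_0^\infty\frac{e^{-y}y^{-\beta}}{\lambda+y}\,dy.\tag{2}$$
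In both cases $\mathbb Eg(N)\le\lambda^\alpha$.

**Lemma 2 (exact bias).** Let $\alpha>0$ be noninteger. Let $Q$ be a polynomial whose roots $x_l$ are nonnegative reals, at most $j$ of them zero. Let $M_y$ count the successes in independent trials with success probabilities $y/(x_l+y)$. Define
$$f(x)=h(x)+(-1)^{j+x}\omega\,x!\int_0^\infty e^{-y}y^{\alpha-x-1}\,\mathbb P(M_y>x)\,dy.$$
Then, for $\lambda>0$, $F(\lambda):=\mathbb Ef(N)$ satisfies
$$F(\lambda)=\lambda^\alpha-I_Q(\lambda),\qquad I_Q(\lambda)=(-1)^j\omega e^{-\lambda}\int_0^\infty\frac{Q(\lambda)}{Q(-y)}\,\frac{e^{-y}y^\alpha}{\lambda+y}\,dy.$$
Moreover, for $x<j$,
$$|f(x)|=\omega\,x!\int_0^\infty e^{-y}y^{\alpha-x-1}\,\mathbb P(M_y\le x)\,dy.\tag{3}$$

*Proof.* The integrals defining $f$ converge because $\mathbb P(M_y>x)=O_Q(y^{x+1-j})$ as $y\to0$. For $x<j$, the reflection formula gives $h(x)=-(-1)^{j+x}\omega\,x!\,\Gamma(\alpha-x)$, which proves (3).

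Next, $Q(\lambda)/Q(-y)=\prod_l(x_l-\lambda)/(x_l+y)=\mathbb E(-\lambda/y)^{M_y}$. Summing a geometric series gives
$$\frac{1-Q(\lambda)/Q(-y)}{\lambda+y}=\sum_{x\ge0}(-\lambda)^xy^{-x-1}\,\mathbb P(M_y>x).$$
Multiply by $(-1)^j\omega e^{-\lambda-y}y^\alpha$ and integrate. This yields $I_1-I_Q=F-\mathbb Eh(N)$, so $F+I_Q$ does not depend on $Q$. For $Q(x)=x^j$ we have $f=g$, and (2) gives $F+I_Q=\lambda^\alpha$. ∎

Our bounds on $F$ extend to $\lambda=0$ by continuity. If $\mathcal L_D$ divides $Q$, a union bound and (1) show that at least $r$ of its $D$ trials succeed with probability at most
$$\binom Dr y^r/r!.\tag{4}$$

**Lemma 3 (concentration).** Let $\alpha\ge1$, $Z=(\sum_ig(N_i))^{1/\alpha}$, $A=(\mathbb EZ^\alpha)^{1/\alpha}$ and $a=\|\lambda\|_\alpha\ge A$. If $0<v\le1$ and $va\ge8\alpha$, then
$$\mathbb P(|Z-A|>va)\le2e^{-av^2/48}.$$

*Proof.* Choose $i$ with probability proportional to $\mathbb Eg(N_i)$. Replace $N_i$ by a variable $N_i^*$, independent of the other counts, with law proportional to $g(x)\mathbb P(N_i=x)$. The resulting value $Z^*$ of $Z$ satisfies
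$$\mathbb E[Z^\alpha\phi(Z)]=A^\alpha\,\mathbb E\phi(Z^*)$$
for bounded $\phi$.

The law of $N_i^*-j$ is proportional to $\lambda_i^m/\Gamma(m+1+\beta)$, $m\ge0$. Its likelihood ratio to $\mathrm{Poi}(\lambda_i)$ is nonincreasing, so we can couple with $N_i^*\le N_i+j$.

The digamma bounds $\log(s-1)\le\psi(s)\le\log s$ for $s>1$ give $x-\alpha\le g(x)^{1/\alpha}\le x+1$. By the triangle inequality in $\ell_\alpha$, we get $Z^*\le Z+4\alpha$. Hence, for $z>0$,
$$\mathbb P(Z\ge z)\le(A/z)^\alpha\,\mathbb P(Z\ge z-4\alpha),\qquad\mathbb P(Z\le z-4\alpha)\le(z/A)^\alpha\,\mathbb P(Z\le z).$$
For $z\ge A+va/2$ in the first inequality, and $z\le A-va/2$ in the second, the prefactor is at most $e^{-\alpha v/3}$. Iterate each inequality $\lfloor va/(8\alpha)\rfloor\ge va/(16\alpha)$ times. ∎

## 4. Upper bound for $\alpha\ge3/2$

The following numerical lemma is also used in the lower bound.

**Lemma 4.** Let $\alpha\ge3/2$ be noninteger and $\rho\ge2/\varepsilon$. If $k^{1/\alpha}\le\rho^2\alpha^3Le^{O(t)}$, then $L\lesssim(1+t)\,\alpha\log\rho$.

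*Proof.* Put $X=\alpha\log\rho\ge\alpha$. Since $t\ge\varepsilon\alpha/2$, we have $\alpha\le\rho e^t$, so $\alpha\log\alpha\le(1+t)X$. Also $\alpha\log L\le\alpha\log\alpha+L/e$. Taking logarithms in the hypothesis now gives $\log k\le O((1+t)X)+L/e$. Finally, $L\le\log(e+k)\le2.3\log k$. ∎

If $\alpha>2+\varepsilon^{-1}\log k$, replace it by the integer $\lceil1+\varepsilon^{-1}\log k\rceil$. This increases $V$ by at most a constant factor. It changes the entropy by at most $\varepsilon$, since $0\le H_\alpha-H_\infty\le\log k/(\alpha-1)$ [AK1, Lemma 3.1]. Writing $n/K=\alpha\rho$, we may thus assume
$$a=\|\lambda\|_\alpha\ \ge\ \alpha\rho\ \gtrsim\ C_0\big(u/\varepsilon^2+\alpha/\varepsilon\big).\tag{5}$$
Implied constants in this section do not depend on $C_0$.

Since $H_\alpha=\frac\alpha{\alpha-1}\log(n/a)$, it suffices to estimate $a$ within a factor $e^{O(\varepsilon)}$. Lemma 3 gives $|Z-A|\le\varepsilon a$ w.h.p. For integer $\alpha$ we have $A=a$, and we are done.

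For noninteger $\alpha$, apply Lemma 2 with
$$Q(x)=\mathcal L_D(x)\cdot x^jT_j(1-2\theta/x),\qquad D=\Big\lceil\frac\alpha{20}\log\rho\Big\rceil\ge j+1,\qquad\theta=\frac n{100k}.$$
The second factor is monic, with $j$ roots in $[\theta,\infty)$. Its modulus is at most $x^j$ for $x\ge\theta$, and at most $(4\theta)^j$ on $[0,\theta]$. With $\Delta=f-g$, our estimator is
$$\hat a=\Big(Z^\alpha+\Big[\sum_i\Delta(N_i)\Big]_+\Big)^{1/\alpha}.$$

### Step 1: pointwise bias

Define
$$W(y)=e^y\mathcal L_D(-y)\,T_j(1+2\theta/y)\ge1,\qquad J_s=\int_0^\infty\Big(\frac\theta y\Big)^s\frac{dy}{yW(y)}.$$
For $\lambda<\theta$, Lemma 2 gives
$$|F(\lambda)-\lambda^\alpha|\le4^j\theta^\alpha\,\eta J_\beta.\tag{6}$$
For $\lambda\ge\theta$, it gives $|F(\lambda)/\lambda^\alpha-1|\le\mathbb E[1/W(\lambda e^Y)]$, where $Y$ has the probability density $\omega e^{(1-\beta)s}/(1+e^s)$ on $\mathbb R$.

The logarithmic derivative of this density lies in $(-\beta,1-\beta)$. So translating an interval $I$ by $|I|$, in one fixed direction, multiplies its probability by at least $e^{-\eta|I|}$. Summing over successive translates gives $\mathbb P(Y\notin I)\ge e^{-\eta|I|}$.

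The function $s\mapsto W(\lambda e^s)$ is a positive combination of exponentials, hence convex. Thus each set $I_v=\{s:1/W(\lambda e^s)>v\}$ is an interval, and $\int_0^1|I_v|\,dv=J_0$. By Jensen's inequality,
$$1-\mathbb E[1/W(\lambda e^Y)]=\int_0^1\mathbb P(Y\notin I_v)\,dv\ge e^{-\eta J_0}.$$
Therefore
$$e^{-\eta J_0}\le F(\lambda)/\lambda^\alpha\le2-e^{-\eta J_0}\le e^{\eta J_0}\qquad(\lambda\ge\theta).\tag{7}$$

### Step 2: $J_0$ and $J_\beta$ are at most $6t$

We have $n\ge B\ge ke^{-2t}/(\alpha^2L)$, so Lemma 4 gives $D\gtrsim L/(1+t)$. Hence
$$z:=j^2D\theta\gtrsim C_0\,\gamma^4t^{-1/\alpha}e^{-t}/(1+t).$$

Suppose $t\ge1$. Then $z\ge e^{-3t}$. By (1), $W(y)\ge\max(1,Dy)\max(1,j^2\theta/y)$, so
$$J_0\le2+\log_+(1/z)\le5t.$$
Also $J_\beta\le J_0+J_1$, and $J_1\le\int_0^\infty dx/T_2(1+2x)\le1$.

Suppose $t<1$. Put
$$r=\min\{j,\ 1+\lceil\log(e+1/t)\rceil\}\in[2,3\gamma],\qquad y_*=\frac{(r+1)^2}D,\qquad X=\frac{r^2(r+1)^2}z.$$
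For large $C_0$ we have $X\le t^{1/\alpha}/e$. Keeping single terms in (1) gives
$$W(y)\ge\tfrac12\Big(\frac{j^2\theta}{r^2y}\Big)^r\max\{1,(y/y_*)^{r+1}\}.$$
Substitute $y=y_*v$ and use $\theta/y_*\le1/X$. For $s\in\{0,\beta\}$, this gives
$$J_s\le2X^{r-s}\Big(\frac1{r-s}+\frac1{1+s}\Big)\le4X^{r-\beta}\le4t.$$
The last step holds because either $r-\beta=\alpha$ or $r-\beta\ge\log(1/t)$.

Now $\eta t\le\varepsilon\alpha$ and $k\theta^\alpha\le100^{-\alpha}a^\alpha$. Summing (6) and (7) over the symbols gives
$$e^{-6\varepsilon\alpha}-O(\varepsilon e^{-\alpha})\ \le\ a^{-\alpha}\sum_iF(\lambda_i)\ \le\ e^{6\varepsilon\alpha}+O(\varepsilon e^{-\alpha}).\tag{8}$$

### Step 3: fluctuation of the correction

For $x\ge j$, the event $M_y>x$ requires at least $x+1-j$ Laguerre successes. By (4) and $\omega\Gamma(1-\beta)=1/\Gamma(\beta)\le1$,
$$|\Delta(x)|\le2^Dx!/(x+1-j)!,$$
and $\Delta(x)=0$ for $x\ge D+j$.

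For $x<j$, the event $M_y\le x$ requires at least $j-x$ failures among the $j$ Chebyshev trials. Their roots satisfy $\prod_l(1+x_l/y)=T_j(1+2\theta/y)$, and $T_j(3)\le6^j$. By a union bound, the event has probability at most $6^j\min(1,\theta/y)^{j-x}$. Thus (3) gives both
$$|\Delta(x)|\le\omega\,x!\,\Gamma(\alpha-x)\le(j-1)!\qquad\text{and}\qquad|\Delta(x)|\le2\cdot6^jx!\,\theta^{\alpha-x}.$$

It follows that
$$\|\Delta\|_\infty\le2^D(D+\alpha)^\alpha\le\alpha^\alpha(2e)^D,\qquad\mathbb E|\Delta(N)|\le2j6^j\max(\lambda,\theta)^\alpha+2^D\lambda^\alpha.$$
So with $b=(C\alpha)^\alpha e^{3D}$ we have $\|\Delta\|_\infty\le b$ and $\sum_i\mathbb E\Delta(N_i)^2\le ba^\alpha$.

Since $e^{3D}\le e^3\rho^{0.15\alpha}$ and $\rho$ is large,
$$be^{2\alpha}\le\alpha^{\alpha-1}\rho^{\alpha/3}\le a^{\alpha-1}.$$
Also $u\le\varepsilon^2a$ by (5). By Bernstein's inequality, $\sum_i\Delta(N_i)$ is w.h.p. within $O(\varepsilon e^{-\alpha}a^\alpha)$ of its mean.

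Consequently $A^\alpha+\sum_i\Delta(N_i)$ satisfies (8) in place of $\sum_iF(\lambda_i)$. Since $A\le a$, so does
$$A^\alpha+\Big[\sum_i\Delta(N_i)\Big]_+=\max\Big\{A^\alpha,\ A^\alpha+\sum_i\Delta(N_i)\Big\}.$$
The $\alpha$-th root of this quantity is therefore $ae^{O(\varepsilon)}$. It differs from $\hat a$ by at most $|Z-A|\le\varepsilon a$. This proves the upper bound for $\alpha\ge3/2$.

## 5. Upper bound for $\alpha<3/2$

Assume $u\le k$. Put $\zeta=|\alpha-1|>0$ and $P=\sum_i\lambda_i^\alpha$. It suffices to estimate $P$ within $O(\zeta\varepsilon P)$.

Apply Lemma 2 with $Q(x)=x\mathcal L_D(x)$ and $D=2+\lfloor L/8\rfloor$. We have $2^D\lesssim(k/u)^{1/8}$, $n\ge B$ and $P\ge n^\alpha\min(1,k^{1-\alpha})$. Hence
$$2^D\sqrt{ku}\lesssim k/L^\alpha\le\varepsilon P.\tag{9}$$
Since $\omega/\alpha\le2\zeta$ and $\mathcal L_D(-y)\ge\max\{1,(Dy/3)^2\}$,
$$|F(\lambda)-\lambda^\alpha|\le\omega\int_0^\infty\frac{y^{\alpha-1}}{\mathcal L_D(-y)}\,dy\lesssim\zeta D^{-\alpha}.$$
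By (9), the total bias is $O(\zeta\varepsilon P)$. It remains to control the fluctuations. By (3) and (4),
$$f(0)=0,\qquad|f(x)-h(x)|\le\omega\Gamma(\alpha)2^D\lesssim\zeta2^D\quad(x\ge1).\tag{10}$$

### Case 1: $\alpha\ge1+1/\log k$

Use $\hat P=\sum_if(N_i)$. Here $\ell\ge1/\zeta$, so
$$P\ge a=\|\lambda\|_\alpha\ge n/K\ge C_0u/(\zeta\varepsilon)^2.$$
By (10), $f(x)=g(x)+h(1)\mathbf 1\{x=1\}+O(\zeta2^D)$, with $0<h(1)\le1$. W.h.p. the sums of the first and last parts fluctuate by $O(\zeta\varepsilon P)$. For the first part this is Lemma 3 with $v=\zeta\varepsilon$. For the last it follows from Bernstein's inequality and (9).

For the middle part, note that $\lambda\le e\lambda^\alpha+e^{-1/\zeta}\le e\lambda^\alpha+\zeta^2$. The number of symbols seen exactly once therefore has variance at most $eP+\zeta^2k$. W.h.p. it fluctuates by $O(\sqrt{uP}+\zeta\sqrt{uk}+u)=O(\zeta\varepsilon P)$.

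### Case 2: $\alpha<1+1/\log k$

Here $P\ge n^\alpha/e$. Let $\varphi$ be the $C^1$ function that equals $x^\alpha$ on $[1,\infty)$ and is affine on $[0,1]$. Use
$$\hat P=\sum_if(N_i)-\varphi'(n)\Big(\sum_iN_i-n\Big).$$
The subtracted term has mean zero. We have
$$\hat P-\mathbb E\hat P=\sum_id_i(N_i-\lambda_i)+\sum_i(\xi_i-\mathbb E\xi_i),$$
where $d_i=\varphi'(\lambda_i)-\varphi'(n)$ and $\xi_i=f(N_i)-\varphi(\lambda_i)-\varphi'(\lambda_i)(N_i-\lambda_i)$.

**The remainders.** Put $\nu=(\alpha-1)_+$. For $x\ge1$,
$$\log\frac{h(x)}{x^\alpha}=\int_{x+1-\alpha}^x(\psi(s)-\log x)\,ds=O(\zeta/x).$$
Also $|\varphi''(x)|\lesssim\zeta x^{\nu-1}$ and $|\varphi(0)|=\zeta$. Taylor's formula and (10) give
$$|\xi_i|\lesssim\zeta\big[2^D+\max(N_i,n)^\nu(1+G_i)\big],\qquad G_i=N_i\log\frac{N_i}{\lambda_i}-N_i+\lambda_i.$$
The Chernoff bound gives $\mathbb P(G_i\ge s)\le2e^{-s}$. With $b=\zeta(2^D+n^\nu)$, each $\xi_i\mathbf 1\{N_i\le2n\}$ is therefore subexponential with scale $O(b)$, and $\mathbb E\xi_i^2\lesssim b^2$.

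W.h.p. no $N_i$ exceeds $2n$. Since $\sum_i\mathbb P(N_i>2n)\le1$, Cauchy–Schwarz shows that truncation changes the total mean by $O(b\sqrt k)$. So w.h.p.
$$\Big|\sum_i(\xi_i-\mathbb E\xi_i)\Big|\lesssim b\sqrt{ku}.$$
For $\alpha<1$, this is $O(\zeta\varepsilon P)$ by (9). For $\alpha>1$, we have $\ell=\log k$ and $n^2\ge BV\gtrsim ku/\varepsilon^2$. Then $n^\nu\sqrt{ku}\lesssim\varepsilon P$, and the same bound holds.

**The linear part.** By Bernstein's inequality, it suffices to show
$$u\sum_i\lambda_id_i^2\lesssim(\zeta\varepsilon P)^2\qquad\text{and}\qquad u\max_i|d_i|\lesssim\zeta\varepsilon P.\tag{11}$$

For $\alpha\le1/2$ we have $\lambda_id_i^2\le1$, and (9) gives the first bound. For $\alpha>1/2$ we have $|d_i|\le\alpha|\lambda_i^{\alpha-1}-n^{\alpha-1}|$ and $n\ge K\ell^2u/\varepsilon^2$. The first bound then follows from
$$\sum_{i:p_i>0}p_i(p_i^{\alpha-1}-1)^2\lesssim\zeta^2\ell^2K\Big(\sum_ip_i^\alpha\Big)^2,$$
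which we verify in two cases.

- If $\alpha<1$ and $\zeta\ge\min(1/4,1/\log k)$, then $\zeta\ell\gtrsim1$. By Hölder's inequality, the left side is at most $\sum p_i^{2\alpha-1}\le K(\sum p_i^\alpha)^{2-1/\alpha}$, and $\sum p_i^\alpha\ge1$.
- Otherwise $\zeta\le1/\log k$, $\alpha\ge3/4$ and $\ell=\log k$. Use $|p^{\alpha-1}-1|\le\zeta p^{-(1-\alpha)_+}\log(1/p)$. The terms with $p_i\ge k^{-4}$ total $O(\zeta^2\log^2k)$. Each other term is $O(\zeta^2p_i^{1/4})=O(\zeta^2/k)$.

For the second bound in (11), note that $\max|d_i|\lesssim\zeta n^\nu\min(1/\zeta,\log n)$. So we need
$$u\min(1/\zeta,\log n)\lesssim\varepsilon n^{\min(\alpha,1)}.$$
Since $u\le k$, we have $(Ku)^{\min(\alpha,1)}\ge u$. Now use $n\ge V$. If $\alpha\le2/3$, the right side is $\gtrsim u$, while $1/\zeta\le3$. If $\alpha>2/3$, the right side is $\gtrsim u\ell^{4/3}\varepsilon^{-1/3}$, while $\min(1/\zeta,\log n)\lesssim\ell+\log(1/\varepsilon)$.

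This proves (11), and with it the upper bound in Theorem 1.

## 6. The lower bound $V$

From now on $\delta\le1/25$. The *affinity* of two laws $p,q$ is $\sum_x\sqrt{p(x)q(x)}$. It is multiplicative over products and is at least $1-\mathrm{TV}(p,q)$. The two error probabilities of any test sum to at least half the squared affinity. If the affinity is at least $\delta^{1/4}$, they sum to at least $2.5\delta$.

### The first term

It follows that if $|H_\alpha(p)-H_\alpha(q)|>2\varepsilon$ and $d=\|\sqrt p-\sqrt q\|_2\le1$, then $S\gtrsim u/d^2$. Consider
$$p_x=\Big(x,\frac{1-x}{k-1},\dots,\frac{1-x}{k-1}\Big),$$
and put $K'=(k-1)^{1/\alpha-1}$. The vector $\sqrt{p_x}$ moves on a unit circle, at angle $\arcsin\sqrt x$.

For $\alpha\ge1/2$, there is an arc of length $O(K^{-1/2})$ along which $H_\alpha$ changes by $\Omega(\ell)$:

- If $K\le e$, move $x$ from $1/k$ to $1$. The change is $\log k$.
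- If $K>e$ and $\alpha>1$, move $x$ from $1/k$ to $e/K$. At the endpoint, $H_\alpha\le\frac\alpha{\alpha-1}\log\frac1x=\log k-\frac\alpha{\alpha-1}$.
- If $K>e$ and $\alpha<1$, then $K'\ge K/2$. Move $x$ from $1$ to $1-1/K'$. The power sum rises from $1$ to $1+x^\alpha\ge2-2/e$.

Cut the arc into $\Theta(\ell/\varepsilon)$ equal pieces, few enough that the entropy changes by at least $3\varepsilon$ on one of them. Its endpoints give $S\gtrsim K\ell^2u/\varepsilon^2$.

For $\alpha<1/2$, compare $x=1$ with $x=1-y$, where $y=(8\varepsilon)^{1/\alpha}/K'\le64\varepsilon^2$. The latter has power sum at least $1-y+8\varepsilon$, so its entropy exceeds $2\varepsilon$. Also $d^2\le2y\le2(16\varepsilon)^{1/\alpha}/K$.

In all cases $S$ is at least a constant times the first term of $V(16\varepsilon)$. In particular, $S\gtrsim u$.

**Lemma 5.** Take two priors on $\lambda\in[0,\infty)^k$ whose mixed Poisson count laws have affinity at least $\delta^{1/4}$. Let $I_0,I_1\subset\mathbb R$ be at distance more than $2\varepsilon$. Suppose that under prior $b$, with probability at least $1-\delta/10$,
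$$\|\lambda\|_1\ge n\qquad\text{and}\qquad H_\alpha(\lambda/\|\lambda\|_1)\in I_b.$$
Then $S\gtrsim n$.

*Proof.* Given $\lambda$, the counts in random order form $\mathrm{Poi}(\|\lambda\|_1)$ samples from $\lambda/\|\lambda\|_1$. If $\|\lambda\|_1\ge n\ge C(S+u)$, there are w.h.p. at least $S$ of them. An optimal estimator would then give a test with both errors at most $1.15\delta$, which is impossible. So $n\lesssim S+u\lesssim S$. ∎

### The second term

We may assume that $\mu=\min(\alpha\varepsilon,\log k)$ exceeds a large constant, since otherwise the first term dominates. Let $M=\lfloor e^{\mu/2}\rfloor$ and $a=(\log M)/(36\varepsilon^2)$.

Under the null, $M$ symbols have intensity $a$ and $\lfloor k/2\rfloor$ others have intensity $ak^{-1/\alpha}$. Then $\|\lambda\|_1\ge aK/3$ and $\|\lambda\|_\alpha\le(M+1)^{1/\alpha}a\le e^\varepsilon a$.

Under the alternative, one of the $M$ symbols, chosen uniformly, is raised to $e^{5\varepsilon}a$. This multiplies $\|\lambda\|_1$ by at most $e^\varepsilon$, so the entropy drops by at least $3\varepsilon$. The mixture has
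$$\chi^2=\big(e^{a(e^{5\varepsilon}-1)^2}-1\big)/M\le1.$$
The affinity is at least $(1+\chi^2)^{-1/2}\ge\delta^{1/4}$, so Lemma 5 gives $S\gtrsim K\mu/\varepsilon^2$. We have proved
$$S\gtrsim V(16\varepsilon).\tag{12}$$

## 7. Moment matching by convolution

Fix $D=\lceil3L\rceil+2$. Suppose two laws on $[0,D/100]$ have the same first $D$ moments. Expand the Poisson probabilities in powers of the intensity. The two Poisson mixtures are then at total variation distance at most
$$\sum_{i>D}\frac{(D/50)^i}{i!}\le e^{-2D}\le\frac{e^{-4}u}k.$$
With at most $k$ i.i.d. such coordinates, and all others deterministic and identical under both priors, the count laws have
$$\text{affinity}\ \ge\ (1-e^{-2D})^k\ \ge\ \delta^{1/4}.\tag{13}$$
Thus about $\log(k/u)$ matching moments suffice. This is the source of $L$.

Let $\sigma$ be a nonzero finitely supported signed measure on $(0,\infty)$. Say that $\sigma$ *kills* $s$ if $\int x^sd\sigma=0$. Its *spread* is the ratio of its largest to its smallest support point. Its *quality* is
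$$\kappa(\sigma)=\frac{|\int x^\alpha\,d\sigma|}{\int x^\alpha\,d|\sigma|}.$$
Under multiplicative convolution, the integrals $\int x^sd\sigma$ multiply. So a convolution kills every exponent killed by one of its factors. Its spread is at most the product of their spreads, and its quality is at least the product of their qualities. Write $[x]$ for a unit mass at $x$.

**Two-point blocks.** For $q>1$, the measure $\sigma_{s,q}=[1]-q^{-s}[q]$ kills $s$. It has spread $q$ and quality $\tanh(\frac12|\alpha-s|\log q)$.

**Lagrange blocks.** Fix $A\ge100$ and integers $r,d\ge1$. For $r\le i\le r+d$, put $x_i=A(i/r)^2$. Define
$$\tau_{s,r,d}=[1]-\sum_iw_ix_i^{-s}[x_i],\qquad w_i=\prod_{l\ne i}\frac{x_l-1}{x_l-x_i}.$$
By Lagrange interpolation, this kills $s,s+1,\dots,s+d$. Its spread is $A(1+d/r)^2$. For $m=r+d$,
$$\prod_{1\le l\le m,\ l\ne i}\frac{l^2}{|l^2-i^2|}=\frac{2\,(m!)^2}{(m-i)!\,(m+i)!}\le2.$$
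Removing the factors with $l<r$ gives $|w_i|\le2i^{2r-2}/((r-1)!)^2\le2(e^2x_i/A)^{r-1}$. Therefore
$$\sum_i|w_i|x_i^{-r}\le\frac{4r}A\Big(\frac{e^2}A\Big)^{r-1}\le\frac4A.\tag{14}$$
So the quality is at least $1-8/A$ when $\alpha\le s-r$.

The image of $\tau_{-s,r,d}$ under $x\mapsto1/x$ is the *mirror block*. It has the same spread, kills $s,s-1,\dots,s-d$, and has quality at least $1-8/A$ when $\alpha\ge s+r$.

**Lemma 6.** Let $\alpha\ge3/2$ be noninteger, with $j=\lceil\alpha\rceil\le D$. In each case below there is a measure with the stated bounds that kills $0,1,\dots,D$.

1. For each integer $1\le r\le j$: quality at least $\eta e^{-C_1r}$ and spread $O(\alpha^2D^2/r^4)$, where $C_1\ge1$ is universal.
2. For each $T\ge1$: quality at least $\tanh(\eta T)$ and spread $O(e^{68T}\alpha^2D^2)$.

*Proof.* Let $m$ be an integer nearest to $\alpha$. Convolve:

- the blocks $\sigma_{s,q_s}$, for integers $s$ with $|s-m|\le r$;
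- the block $\tau_{m+r+1,r,D}$;
- the mirror block with $s=m-r-1$ and $d=j$.

The result kills $0,\dots,D$ and has spread $O(A^2\alpha^2D^2r^{-4}\prod_sq_s)$.

For part 1, take $A=100$ and $q_s=e^{1/r}$. Use $|\alpha-s|\ge|s-m|/2$ and $\tanh x\ge x/2$ on $[0,1]$. The quality is at least
$$0.8\cdot\frac\eta{4r}\Big(\frac{r!}{(8r)^r}\Big)^2\ge\eta e^{-C_1r}.$$

For part 2, take $r=1$, $q_m=e^{4T}$ and $q_{m\pm1}=A=e^{16T}$. The quality is at least $(1-20e^{-8T})\tanh(2\eta T)$. This suffices, because
$$\frac{\tanh(2\eta T)}{\tanh(\eta T)}=1+\frac1{\cosh(2\eta T)}\ge1+e^{-T}.\qquad∎$$

## 8. The lower bound $B$

Put $k'=\lfloor k/2\rfloor\ge k/3$.

### Noninteger $\alpha\ge3/2$

Let $c_0$ be a small constant, chosen last, and set
$$n=c_0e^{-340t}B(\varepsilon)\ge c_0B(341\varepsilon).$$
If $n<V(\varepsilon)/c_0$, then (12) already gives $S\gtrsim c_0n$. So assume $n\ge V(\varepsilon)/c_0$.

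Since $t\ge\varepsilon$, we have $B\lesssim k/\varepsilon$, and hence $k^{1/\alpha}\gtrsim u/c_0^2$. For small $c_0$, it follows that $k$ is large, $\alpha\le\log k$ and $u\le k^{2/3}$. Thus $D\ge j$, and
$$\alpha\rho:=n/K\ge(u/\varepsilon^2+\alpha/\varepsilon)/c_0.\tag{15}$$
Moreover, $k^{1/\alpha}\le\rho\alpha^3Le^{342t}/c_0\le\rho^2\alpha^3Le^{342t}$. Lemma 4 gives
$$D\lesssim(1+t)\,\alpha\log\rho.\tag{16}$$

**The priors.** Take a measure from Lemma 6, and dilate it so that its extreme support points are $\theta$ and $\Lambda$. Let $\pi_0,\pi_1$ be its normalized positive and negative parts, labelled so that their $\alpha$-th moments satisfy $m_1\ge m_0$. Their first $D$ moments agree, and
$$\frac{m_1-m_0}{m_1+m_0}=\kappa,\qquad m_0\ge\theta^\alpha.$$
Under prior $b$, draw $k'$ intensities independently from $\pi_b$. Give $k'$ further symbols the intensity $\lambda_0=3n/k$. Then $\|\lambda\|_1\ge n$ and $\|\lambda\|_\alpha\ge n/K$.

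We choose the measure and $\theta$ so that
$$\frac{m_1+\lambda_0^\alpha}{m_0+\lambda_0^\alpha}\ge e^{5\eta t}\qquad\text{and}\qquad\Lambda\lesssim c_0De^{-t}.\tag{17}$$
Let $t_0$ be a small constant depending only on $C_1$.

*Suppose $t>t_0$.* Use part 2 with $T=\max(1,5t)$ and $\theta=\lambda_0$. The ratio in (17) is at least
$$\frac{m_1+m_0}{2m_0}\ge\sqrt{m_1/m_0}\ge e^{\eta T}.$$
Also $\Lambda\lesssim e^{340t}\alpha^2D^2n/k\lesssim c_0De^{-t}$.

*Suppose $t\le t_0$.* Use part 1 with $r=\max\{1,\lfloor\gamma/(2C_1)\rfloor\}$, so that $r\asymp\gamma$ and $r\le\alpha$. For small $t_0$ we have $X:=e^{-C_1r}/(10t)\ge1$. Take $\theta=\lambda_0X^{-1/\alpha}\lesssim\lambda_0t^{1/\alpha}$. Then $\lambda_0^\alpha\le Xm_0$, so the ratio in (17) is at least
$$1+\frac{2\kappa}{1+X}\ge1+10\eta t\ge e^{5\eta t}.$$
Also $\Lambda\lesssim\alpha^2D^2\gamma^{-4}t^{1/\alpha}n/k\lesssim c_0De^{-t}$.

**Indistinguishability and separation.** By (16) and (17), for small $c_0$,
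$$\Lambda\le\min\{D/100,\ (\alpha/6)\log\rho\}.$$
In particular, (13) applies. We also have $\Lambda\le K$ and $\Lambda^\alpha\le\alpha^\alpha e^\Lambda\le(\alpha\rho)^{\alpha-1}$. By (15),
$$u\Lambda\le c_0\varepsilon^2n,\qquad u\Lambda^\alpha\le c_0\varepsilon^2(n/K)^\alpha.$$
By Bernstein's inequality, $\sum\lambda_i$ and $\sum\lambda_i^\alpha$ are each w.h.p. within a factor $1+O(\sqrt{c_0}\,\varepsilon)$ of their means. The entropy is
$$\frac{\alpha\log\sum\lambda_i-\log\sum\lambda_i^\alpha}{\alpha-1}.$$
The means of $\sum\lambda_i$ agree under the two priors, and $\eta t=\varepsilon(\alpha-1)$. So (17) separates the entropies by $5\varepsilon-O(\sqrt{c_0}\,\varepsilon)>2\varepsilon$. With $c_0$ now fixed, Lemma 5 gives $S\gtrsim B(341\varepsilon)$.

### Orders $\alpha<3/2$

Put $\zeta=|\alpha-1|>0$. Let $\sigma$ be the convolution of $\sigma_{1,e}$, $\sigma_{2,e}$ and $\tau_{3,1,D}$, with $A=100$. It kills $1,\dots,D$ and is supported in $[1,O(D^2)]$. By (14),
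$$\int x^2\,d|\sigma|\le8,\qquad\Big|\int x^\alpha\,d\sigma\Big|\gtrsim\zeta.$$
Divide its positive and negative parts by $8$, and complete each to a probability law with an atom at $0$. The resulting two laws of a variable $Y$ have equal first $D$ moments and satisfy $\mathbb EY^2\le1$. Their $\alpha$-th moments differ by $\Omega(\zeta)$.

**The priors.** Choose $\theta\asymp1/D$ so that $\theta Y\le D/100$. Give $k'$ symbols independent intensities $\theta Y_i$. Give $J$ further symbols the intensity $n/J$, where $J=1$ if $\alpha<1$ and $J=k'$ if $\alpha>1$. Then (13) applies. For a large constant $C_2$, define $n$ by
$$w:=\frac{k'\theta^\alpha}{J^{1-\alpha}n^\alpha}=C_2\varepsilon.$$
This gives $n\gtrsim B(3C_2\varepsilon)$. Put
$$v=\frac{k'\theta}n,\qquad s=\frac1{k'}\sum_iY_i,\qquad z=\frac1{k'}\sum_i\frac{Y_i^\alpha-Y_i}{1-\alpha}.$$
The entropy equals
$$H(s,z)=\log J+\frac{\log\big(1+w(s+(1-\alpha)z)\big)-\alpha\log(1+vs)}{1-\alpha}.$$

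The mean of $s$ is the same under both priors and is at most $1$. The means of $z$ differ by $\Omega(1)$. They lie in $[-1,1]$, because $|Y^\alpha-Y|\le\zeta Y^2$. On the region $0\le s\le2$, $|z|\le2$, differentiation gives
$$\frac w2\le\partial_zH\le2w,\qquad|\partial_sH|\lesssim\frac{|w-v|}\zeta+v=:w\,\Xi.\tag{18}$$

**Bounding $\Xi$.** If $\alpha>1$, then $v=w^{1/\alpha}$, so
$$\Xi\lesssim w^{-1/3}\log(1/w)\lesssim\varepsilon^{-1/2}.$$
If $\alpha<1$, then $v/w=(w/k')^{\zeta/\alpha}$, so
$$\Xi\le1+\min\{1/\zeta,\ \alpha^{-1}\log(k/\varepsilon)\}.$$
This is $O(1)$ for $\alpha\le2/3$, and $O(\ell\varepsilon^{-1/4})$ for $2/3<\alpha<1$. In each of these three ranges, the definitions of $B$ and $V$ give
$$\frac{B(\varepsilon)}{V(\varepsilon)}\lesssim\frac k{u(1+\Xi)^2}.$$

**Separation.** Let $C_3$ be a large constant. If $B(\varepsilon)\le C_3V(\varepsilon)$, then $B(16\varepsilon)\lesssim V(16\varepsilon)\lesssim S$ by (12), and we are done.

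Otherwise $(1+\Xi)\sqrt{u/k}\lesssim C_3^{-1/2}$, and $D\asymp\log(k/u)$. By Bernstein's inequality, w.h.p.
$$|s-\mathbb Es|\lesssim\sqrt{u/k}+D^2u/k\lesssim\sqrt{u/k},\qquad|z-\mathbb Ez|\lesssim D^4\sqrt{u/k}.$$
By (18), these fluctuations move $H$ by an arbitrarily small multiple of $w$ once $C_3$ is large. The two values of $H(\mathbb Es,\mathbb Ez)$ differ by $\Omega(w)$. So for large $C_2$ the entropies are separated by more than $2\varepsilon$, and Lemma 5 gives $S\gtrsim B(3C_2\varepsilon)$.

Together with (12), this proves the lower bound and completes the proof of Theorem 1. ∎
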